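\documentclass[letterpaper,11pt]{article}
\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\rk}{\mathrm{rank}_{+}}
\newcommand{\slack}{\mathrm{slack}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The completion time polytope has nearly quadratic\\ extension complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The completion time polytope is the convex hull of the completion time vectors of all orderings of $n$ jobs on one machine. It is the basic polytope of min-sum scheduling, and every linear function can be optimized over it by sorting. It has a classical {\it extended formulation} of size $O(n^2)$. For jobs of equal length it is the permutahedron, whose extension complexity Goemans showed to be only $\Theta(n\log n)$.
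In this work we prove that this saving does not carry over to arbitrary processing times. For explicit processing times with $O(n\log n)$ bits each, every extended formulation has size $\Omega(n^2/\log n)$. Hence the classical formulation is optimal up to a logarithmic factor. All completion time polytopes with $n$ jobs have the same face lattice, so no argument based on that lattice alone can give this bound.
On the other hand, we construct formulations of size $O(nd\log n)$ if there are $d$ distinct processing times, which is tight up to a factor $O(\log^2 n)$, and of size $O(n\log^3 n)$ if the processing times are polynomially bounded integers. In addition, every instance has a $(1+\epsilon)$-approximate formulation of size $O(n\log n\log^2(n/\epsilon))$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many polytopes with exponentially many facets become small once auxiliary variables are allowed. An {\em extended formulation} of a polyhedron $P$ is a system of linear equations and inequalities whose solution set has $P$ as an affine image. Its {\em size} is the number of inequalities, and the {\em extension complexity} $\xc(P)$ is the least possible size; see~\cite{CCZ13} for a survey. A well-known example is the permutahedron, the convex hull of all permutations of $(1,\ldots,n)$. It has $2^n-2$ facets and a natural formulation of quadratic size, but Goemans~\cite{Goemans15} used sorting networks to show that its extension complexity is $\Theta(n\log n)$.

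The permutahedron is the simplest case of a scheduling polytope. In the problem $1||\sum w_jC_j$ there is a set $J$ of $n$ jobs, and each job $j$ has a processing time $p_j>0$ and a weight $w_j$. An ordering $\pi$ of the jobs gives job $j$ the completion time $C^\pi_j$, which is $p_j$ plus the total processing time of the jobs before $j$. The goal is to minimize $\sum_j w_jC^\pi_j$, that is, to optimize over the {\em completion time polytope}
\[
P(p)=\conv\left(\{C^\pi:\pi\text{ is an ordering of }J\}\right).
\]
Sorting by $w_j/p_j$ solves this problem~\cite{Smith56}. We study whether linear programming can be equally economical, as it is for equal processing times.

\subsection{Our Contribution}\label{sec:contribution}

The classical formulation of $P(p)$, due to Wolsey (see~\cite{QS94}), has a variable $x_{ij}$ for each pair of distinct jobs, indicating whether $i$ comes before $j$. It is given by
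\begin{alignat}{2}
C_j & = p_j+\sum_{i\ne j}p_ix_{ij} &&\quad\text{for all }j\in J,\label{eq:LP1}\\
x_{ij}+x_{ji} & =1 &&\quad\text{for all distinct }i,j\in J,\\
x_{ij} & \ge 0 &&\quad\text{for all distinct }i,j\in J.\label{eq:LP3}
\end{alignat}
To our knowledge, no formulation of size $o(n^2)$ was known for general processing times, and no lower bound beyond $\Omega(n\log n)$.\\

\noindent{\it Lower bound on the extension complexity.} We prove that $\xc(P(p))=\Omega(n^2/\log n)$ for the processing times $p_j=n^{6j}$. Thus (\ref{eq:LP1})--(\ref{eq:LP3}) cannot be improved by more than a logarithmic factor. The proof applies to every instance whose processing times are spread over many orders of magnitude. For $p_j=2^j$, for example, it gives $\Omega(n^2/\log^2n)$.

The slack matrix of $P(p)$ has the same zero pattern as that of the permutahedron. Fooling sets and rectangle coverings therefore cannot give more than $O(n\log n)$, and we have to use the magnitudes of the entries. Our key idea is to split the jobs into long jobs and short jobs of rapidly decreasing length, and to look at slacks that are dominated by one short job standing just behind one long job. There are $\Omega(n^2)$ such pairs. For a random set of short jobs, we show that a term of a nonnegative factorization can account for only one long job and, in expectation, for only $O(\log n)$ short jobs.

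The argument needs the slacks only up to polynomial factors. It therefore gives the same bound for discounted completion times and for the achievable region of a multiclass queue.\\

\noindent{\it Few or small processing times: Upper bound.} If there are only $d$ distinct processing times, we give a formulation of size $O(nd\log n)$. Our lower bound for this case is $\Omega(nd/\log n)$. For integer processing times with $b$ bits we obtain size $O(nb^2\log n)$. Hence Goemans' near-linear bound does extend to all polynomially bounded integer instances, and the large numbers in our lower bound are necessary.\\

\noindent{\it Approximate formulations.} For arbitrary processing times we construct a $(1+\epsilon)$-approximate formulation of size $O(n\log n\log^2(n/\epsilon))$. We also show that, up to logarithmic factors in $n$, the size has to grow at least like $n\log(1/\epsilon)$ until it reaches $n^2$.\\

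We do not close the remaining gap between $n^2/\log n$ and $n^2$. Our lower bounds concern linear formulations and say nothing about semidefinite ones.

\subsection{Related work}

\noindent{\it Scheduling polytopes.} The facets of $P(p)$ were determined by Wolsey and by Queyranne~\cite{Queyranne93}, and they underlie many relaxations for min-sum scheduling~\cite{QS94}. Kaibel and Pashkovich~\cite{KP11} generalized Goemans' construction to reflection relations. Our upper bounds use both works. Tiwary, Verdugo and Wiese~\cite{TVW20}, whose work is our starting point, studied the extension complexity of makespan minimization. They proved a bound of $2^{\Omega(n/\log n)}$ for instances in which an optimal schedule is found greedily, and they gave small approximate and parameterized formulations. Their lower bound comes from a face that projects onto a hard independent set polytope~\cite{GJW18}. In our setting {\em every} linear objective is optimized greedily, and the question is which polynomial is the right one.\\

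\noindent{\it Lower bounds.} Yannakakis~\cite{Yannakakis91} related extension complexity to the nonnegative rank of the slack matrix. Many lower bounds use only the zero pattern of this matrix~\cite{FKPT13,FMPTW15}. Bounds that provably go beyond the zero pattern include the exponential bound for the matching polytope~\cite{Rothvoss17} and the recent bound $\Omega(n^3/\log^7n)$ for the spanning tree polytope~\cite{PP26}. Counting and transcendence arguments also go beyond it~\cite{Rothvoss13,FRT12}, but they rely on families with many parameters, whereas $P(p)$ has only $n$. Shitov~\cite{Shitov15} introduced tropical lower bounds, which exploit entries of widely different magnitudes, and our proof is in this spirit. The way in which our columns depend on a prefix of the row resembles the augmented indexing problem in communication complexity~\cite{MNSW98}.

\section{Extension complexity: Lower bound}\label{sec:lower}

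Throughout, $n\ge2$, logarithms are to base $2$, and $[N]=\{1,\ldots,N\}$. The goal of this section is the following result.

\begin{theorem}\label{thm:main}
Let $J=[n]$ and $p_j=n^{6j}$ for each $j\in J$. Then $\xc(P(p))=\Omega(n^2/\log n)$.
\end{theorem}

We derive it from a bound for general instances. Let $N,m\ge1$ and $\Gamma\ge n^6$. We say that an instance is {\em $(N,m,\Gamma)$-spread} if it contains distinct jobs $a_1,\ldots,a_N,b_1,\ldots,b_m$ whose processing times $\alpha_t=p_{a_t}$ and $\beta_k=p_{b_k}$ satisfy
\[
\alpha_1\ge\cdots\ge\alpha_N\ge\beta_1\qquad\text{and}\qquad \beta_{k+1}\le\beta_k/\Gamma\quad\text{for all }k<m.
\]
We call $a_1,\ldots,a_N$ the {\em long} jobs and $b_1,\ldots,b_m$ the {\em short} jobs. The instance may contain further jobs. Note that $Nm\le n^2/4$.

\begin{theorem}\label{thm:spread}
Every $(N,m,n^6)$-spread instance satisfies
\[
\xc(P(p))\ge\frac{Nm}{2\log(Nm)+4}-1.
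\]
\end{theorem}

The {\em nonnegative rank} $\rk(A)$ of a matrix $A$ is the least number of nonnegative rank-one matrices that sum to $A$. It does not change when rows or columns are multiplied by positive numbers. We use the following direction of Yannakakis' theorem.

\begin{lemma}[\cite{Yannakakis91}]\label{lem:yannakakis}
Let $Q$ be a polyhedron. Let $A$ be a matrix whose rows are indexed by valid inequalities for $Q$, whose columns are indexed by points of $Q$, and whose entries are the corresponding slacks. Then $\rk(A)\le\xc(Q)+1$.
\end{lemma}

\subsection{A submatrix of the slack matrix}

For a set $S\subseteq J$ let $\rho(S)=\sum_{j\in S}p_j^2+\sum_{\{i,j\}\subseteq S}p_ip_j$, where the second sum is over unordered pairs of distinct jobs. For an ordering $\pi$ and a job $j\in S$, let $D_j$ be the total processing time of the jobs outside $S$ that precede $j$. Expanding the completion times gives
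\begin{equation}\label{eq:slack}
\slack(S,\pi):=\sum_{j\in S}p_jC_j^\pi-\rho(S)=\sum_{j\in S}p_jD_j\ge0.
\end{equation}
In particular, the inequality $\sum_{j\in S}p_jC_j\ge\rho(S)$ is valid for $P(p)$.\\

\noindent{\it Construction.} Fix an $(N,m,\Gamma)$-spread instance. We introduce a row $(t,y)$ for each $t\in[N]$ and each string $y\in\{0,1\}^m$. It corresponds to the set
\[
S(t,y)=\{a_1,\ldots,a_{t-1}\}\cup\{b_k:y_k=1\}.
\]
We introduce a column $(r,q)$ for each $r\in[N]$, each $k\in[m]$, and each string $q\in\{0,1\}^{k-1}$. It corresponds to the ordering $\pi(r,q)$ that schedules
\begin{enumerate}
\item the short jobs $b_i$ with $i<k$ and $q_i=1$, then
\item the jobs $a_1,\ldots,a_r,b_k,a_{r+1},\ldots,a_N$ in this order, then
\item all other short jobs, and finally
\item all remaining jobs.
\end{enumerate}
Within the first, third and fourth group the order is arbitrary. We define the nonnegative matrix $A$ by
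\begin{equation}\label{eq:A}
A\big((t,y),(r,q)\big)=\frac{\slack(S(t,y),\pi(r,q))}{\alpha_t\,\beta_k},
\end{equation}
where $k-1$ is the length of $q$. This is a slack matrix with rescaled rows and columns, so $\rk(A)\le\xc(P(p))+1$ by Lemma~\ref{lem:yannakakis}.\\

\noindent{\it Size of the entries.} We need only entries in which $q$ is a prefix of $y$. Write $y_{<k}=(y_1,\ldots,y_{k-1})$. We call a nonnegative matrix with the above rows and columns {\em $(U,\eta)$-graded} if, for all $y\in\{0,1\}^m$, $k\in[m]$ and $t,r\in[N]$, its entry in row $(t,y)$ and column $(r,y_{<k})$ is
\begin{enumerate}
\item[(i)] at least $1$ if $y_k=1$ and $t=r$,
\item[(ii)] at most $U$ if $y_k=1$ and $t\le r$,
\item[(iii)] at most $\eta$ if $y_k=1$ and $t>r$,
\item[(iv)] at most $\eta$ if $y_k=0$ and $t=r$.
\end{enumerate}
There is no condition on the other entries.

\begin{lemma}\label{lem:entries}
The matrix $A$ is $(n,2n/\Gamma)$-graded.
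\end{lemma}

\begin{proof}
Let $S=S(t,y)$ and $\pi=\pi(r,y_{<k})$, and suppose that one of the cases (i)--(iv) holds. We go through the terms $p_jD_j$ of (\ref{eq:slack}).

The jobs $b_i\in S$ with $i<k$ form exactly the first group of $\pi$, so they contribute zero.

Consider a long job $a_s\in S$, that is, $s<t$. The only job outside $S$ that could precede it is $b_k$. In cases (i)--(iii) we have $b_k\in S$. In case (iv) we have $s<r$, so $b_k$ comes after $a_s$. Hence the long jobs contribute zero.

Consider a job $b_i\in S$ with $i>k$. It is preceded only by long and short jobs, and those outside $S$ have processing time at most $\alpha_t$. These terms therefore sum to at most $n\alpha_t\sum_{i>k}\beta_i\le(2n/\Gamma)\,\alpha_t\beta_k$.

It remains to consider $b_k$. It contributes zero in case (iv), since it is not in $S$, and in case (iii), since all jobs before it are in $S$. In cases (i) and (ii) it contributes $\beta_k(\alpha_t+\cdots+\alpha_r)$, which lies between $\alpha_t\beta_k$ and $N\alpha_t\beta_k$. The claim follows because $N+2n/\Gamma\le N+1\le n$.
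\end{proof}

\subsection{Nonnegative rank of graded matrices}

\begin{lemma}\label{lem:rank}
Let $A$ be a $(U,\eta)$-graded matrix with $U\eta\,(Nm)^2<1$. Then
\[
\rk(A)\ge\frac{Nm}{2\log(Nm)+4}.
\]
\end{lemma}

\begin{proof}
Write $A$ as a sum of $R=\rk(A)$ nonnegative rank-one matrices, which we call {\em terms}. We may assume that $R\le Nm$, and then $U\eta<1/R^2$.

A {\em target} is a triple $(y,t,k)$ with $y\in\{0,1\}^m$, $t\in[N]$, $k\in[m]$ and $y_k=1$. Its row is $(t,y)$ and its column is $(t,y_{<k})$. A term {\em serves} a target if its entry in this row and column is at least $1/R$. By (i), every target is served by some term.

Fix one term $B$. Suppose that $B$ serves two targets, with rows $u,u'$ and columns $v,v'$, respectively. Since $0\le B\le A$ entrywise and $B$ has rank one,
\begin{equation}\label{eq:cross}
A(u,v')\,A(u',v)\ \ge\ B(u,v')\,B(u',v)\ =\ B(u,v)\,B(u',v')\ \ge\ 1/R^2\ >\ U\eta .
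\end{equation}
We use (\ref{eq:cross}) twice.\\

\noindent{\it Step 1: For each $y$, all targets $(y,t,k)$ served by $B$ have the same $t$.}
Suppose that $B$ serves $(y,t,k)$ and $(y,t',k')$ with $t<t'$. The entry of $A$ in row $(t,y)$ and column $(t',y_{<k'})$ is at most $U$ by (ii). The entry in row $(t',y)$ and column $(t,y_{<k})$ is at most $\eta$ by (iii). This contradicts (\ref{eq:cross}).\\

For $t\in[N]$, call a position $\ell\in[m]$ {\em $t$-marked in $y$} if $B$ serves some target $(y',t,\ell)$ with $y'_{<\ell}=y_{<\ell}$. Whether this holds depends only on $y_{<\ell}$. In particular, if $B$ serves $(y,t,\ell)$, then $\ell$ is $t$-marked in $y$.\\

\noindent{\it Step 2: If $B$ serves $(y,t,k)$, then $y_\ell=1$ for every position $\ell\ge k$ that is $t$-marked in $y$.}
This is clear for $\ell=k$. Suppose that $\ell>k$ is $t$-marked in $y$ and that $y_\ell=0$. Let $(y',t,\ell)$ be a target served by $B$ with $y'_{<\ell}=y_{<\ell}$. Then $y'_{<k}=y_{<k}$ and $y'_k=y_k=1$. So the entry of $A$ in row $(t,y')$ and column $(t,y_{<k})$ is at most $U$ by (ii). The entry in row $(t,y)$ and column $(t,y'_{<\ell})=(t,y_{<\ell})$ is at most $\eta$ by (iv). This contradicts (\ref{eq:cross}) again.\\

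\noindent{\it Step 3: Counting.}
Choose $y\in\{0,1\}^m$ uniformly at random, and let $X$ be the number of pairs $(t,k)$ for which $B$ serves $(y,t,k)$. For $t\in[N]$, $k\in[m]$ and $s\ge1$, let $E(t,k,s)$ be the event that at least $s$ positions $\ell\ge k$ are $t$-marked in $y$ and that $y$ equals $1$ at the first $s$ of them. Reveal $y$ from left to right. We know whether a position is $t$-marked before we see its bit, and this bit is uniform. Hence $\Pr[E(t,k,s)]\le2^{-s}$.

Suppose that $X\ge s$. By Step 1 the served pairs share one value $t$. Let $k$ be the smallest of their positions. All their positions are $t$-marked, so by Step 2 the event $E(t,k,s)$ occurs. A union bound over $t$ and $k$ gives $\Pr[X\ge s]\le Nm\,2^{-s}$, and therefore
\[
\mathbb{E}[X]\le\sum_{s\ge1}\min\{1,Nm\,2^{-s}\}\le\log(Nm)+2 .
\]
This holds for each of the $R$ terms. The expected number of pairs $(t,k)$ for which $(y,t,k)$ is a target equals $Nm/2$, and each target is served. We conclude that $R\,(\log(Nm)+2)\ge Nm/2$.
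\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
By Lemma~\ref{lem:entries}, the matrix $A$ in (\ref{eq:A}) is graded with $U=n$ and $\eta=2n^{-5}$. We have $U\eta\,(Nm)^2\le2n^{-4}\cdot n^4/16<1$. Lemmas~\ref{lem:rank} and~\ref{lem:yannakakis} now give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $\lceil n/2\rceil$ longest jobs as long jobs and the others as short jobs, and apply Theorem~\ref{thm:spread}.
\end{proof}

\subsection{Extensions}

Theorem~\ref{thm:spread} applies to other natural instances as well.

\begin{corollary}\label{cor:instances}
If $p_j=2^j$ for each $j\in[n]$, then $\xc(P(p))=\Omega(n^2/\log^2n)$. Moreover, for every $d$ with $1\le d\le n/2$ there is an instance with $n$ jobs and $d$ distinct integer processing times, each with $O(d\log n)$ bits, such that $\xc(P(p))=\Omega(nd/\log n)$.
\end{corollary}

\begin{proof}
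For the first claim, take the $\lceil n/2\rceil$ longest jobs as long jobs and every $\lceil6\log n\rceil$-th of the others as a short job. For the second claim, take $d$ short jobs with $\beta_k=n^{6(d-k)}$ and $n-d$ long jobs with processing time $\beta_1$.
\end{proof}

Next we show that the bound does not depend on the cost of time being linear. For a function $g$ let $P_g(p)$ be the convex hull of the vectors $z^\pi$ with
\[
z_j^\pi=g(C_j^\pi)-g(C_j^\pi-p_j).
\]
This is the expense of job $j$ if running the machine up to time $\tau$ costs $g(\tau)$.

For $g(\tau)=1-e^{-\tau}$ we have $z_j^\pi=(e^{p_j}-1)e^{-C_j^\pi}$, so $P_g(p)$ is affinely equivalent to the polytope of discounted completion times. For $g(\tau)=\tau/(1-\tau)$ and $\sum_j p_j<1$, the polytope $P_g(p)$ is the achievable region of mean queue lengths in a preemptive multiclass $M/M/1$ queue with arrival rates $p_j$ and unit service rates~\cite{CM80}. This region has a formulation of size $O(n^2)$~\cite{BPT94}, which is nearly optimal by the next result.

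\begin{theorem}\label{thm:convex}
Let $g$ be twice continuously differentiable on $[0,1/2]$, with $g''$ nowhere zero. Let $p_j=n^{-7j}$ for each $j\in[n]$. Then $\xc(P_g(p))=\Omega(n^2/\log n)$.
\end{theorem}

\begin{proof}
Replacing $g$ by a multiple of $g$, we may assume that $1\le g''\le\kappa$ for a constant $\kappa$. The total processing time is at most $1/2$. Fix $S$ and $\pi$. For $j\in S$ let $E_j$ be the total processing time of the jobs of $S$ that precede $j$, and let $D_j$ be as in (\ref{eq:slack}). The differences $g(E_j+p_j)-g(E_j)$ telescope, so
\[
\sum_{j\in S}z_j^\pi-g\Big(\sum_{j\in S}p_j\Big)+g(0)=\sum_{j\in S}\int_0^{p_j}\!\!\int_0^{D_j}g''(E_j+\sigma+\tau)\,d\sigma\,d\tau .
\]
The right-hand side lies between $\slack(S,\pi)$ and $\kappa\cdot\slack(S,\pi)$. In particular, it is the slack of $z^\pi$ in a valid inequality for $P_g(p)$.

The instance is $(\lceil n/2\rceil,\lfloor n/2\rfloor,n^7)$-spread. If we use the new slacks in (\ref{eq:A}), then by Lemma~\ref{lem:entries} we obtain a $(\kappa n,2\kappa n^{-6})$-graded matrix. The hypothesis of Lemma~\ref{lem:rank} holds for $n\ge\kappa^2$.
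\end{proof}

\section{Small extended formulations for few or short processing times}\label{sec:upper}

In this section we show that the instances of Section~\ref{sec:lower} need both many different and very large processing times.

\begin{theorem}\label{thm:upper}
If there are at most $d$ distinct processing times, then $\xc(P(p))=O(nd\log n)$. If the processing times are integers with at most $b$ bits, then $\xc(P(p))=O(nb^2\log n)$.
\end{theorem}

We change coordinates to $z_j=p_j(C_j-p_j)$. Let $e_j$ be the $j$-th unit vector and let $[e_i,e_j]$ be the segment between $e_i$ and $e_j$. In these coordinates, (\ref{eq:LP1})--(\ref{eq:LP3}) describes the Minkowski sum
\[
Z(p)=\sum_{\{i,j\}\subseteq J}p_ip_j\,[e_i,e_j].
\]
We recall why $Z(p)$ is the image of $P(p)$. An ordering corresponds to the point of $Z(p)$ obtained by choosing, in each segment, the endpoint of the later job. Conversely, a linear function with pairwise distinct coefficients is maximized over $Z(p)$ by such a point, and so every vertex has this form.

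We use that the extension complexity of a Minkowski sum is at most the sum of those of its summands. For sets $V,W\subseteq J$, not necessarily disjoint, let
\[
K(V,W)=\sum_{i\in V}\sum_{j\in W}[e_i,e_j],
\]
where $[e_i,e_i]$ is the point $e_i$.

\begin{lemma}\label{lem:bipartite}
For all $V,W\subseteq J$ it holds that $\xc(K(V,W))=O((|V|+|W|)\log n)$.
\end{lemma}

\begin{proof}
We may assume that $V$ and $W$ are disjoint. Otherwise we take disjoint copies and add up the two coordinates of each common job, which is a linear map. We ignore the coordinates outside $V\cup W$. Let $K=K(V,W)$ and $h=|V|+|W|$, and write $z(S)=\sum_{j\in S}z_j$.

A point of $K$ arises by splitting one unit between $i$ and $j$ for each pair $(i,j)\in V\times W$. By the max-flow min-cut theorem, $z\in K$ if and only if
\begin{equation}\label{eq:K}
z(S)\ge|S\cap V|\cdot|S\cap W|\quad\text{for all }S\subseteq V\cup W,\text{ with equality for }S=V\cup W.
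\end{equation}
The permutahedron $\Pi$ spanned by the permutations of $(0,\ldots,h-1)$ is described in the same way, with right-hand side $\binom{|S|}{2}$. It satisfies $\xc(\Pi)=O(h\log h)$~\cite{Goemans15}.

Number the elements of $V$ and of $W$, and call $z$ {\em sorted} if it is nondecreasing on $V$ and on $W$. Let $o$ be the vector that equals $(0,\ldots,|V|-1)$ on $V$ and $(0,\ldots,|W|-1)$ on $W$. Let $z$ be sorted. Among the sets $S$ with $s$ elements in $V$ and $t$ elements in $W$, both $z(S)$ and $(z+o)(S)$ are minimized by the first $s$ elements of $V$ together with the first $t$ elements of $W$. For this set,
\[
o(S)=\binom s2+\binom t2=\binom{s+t}{2}-st .
\]
Comparing with (\ref{eq:K}), a sorted $z$ lies in $K$ if and only if $z+o\in\Pi$. Hence the set $K_0$ of sorted points of $K$ has extension complexity $O(h\log h)$.

We recover $K$ from $K_0$ by relaxed comparators, as in~\cite{Goemans15,KP11}. A comparator $(i,j)$ swaps coordinates $i$ and $j$ if $z_i>z_j$. For a polytope $L\subseteq K$ and two elements $i,j$ that are both in $V$ or both in $W$, let
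\[
L'=\{z+\lambda(e_i-e_j):z\in L,\ 0\le\lambda\le z_j-z_i\}.
\]
Then $\xc(L')\le\xc(L)+2$. We have $L'\subseteq K$, since $K$ is convex and invariant under swapping $i$ and $j$. Also, $L'$ contains every point that the comparator $(i,j)$ maps into $L$.

Take sorting networks for $V$ and for $W$ with $O(h\log h)$ comparators in total~\cite{AKS83}. Starting from $K_0$, apply the above operation for all comparators in reverse order. The result is contained in $K$. It contains every point that the networks map into $K_0$, and hence all of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $p=\sum_{k=1}^{c}\lambda_k\chi_{V_k}$, where $\lambda_k\ge0$ and $\chi_{V_k}$ is the characteristic vector of a set $V_k\subseteq J$. Expanding each product $p_ip_j$ gives
\[
\sum_{k=1}^{c}\sum_{\ell=1}^{c}\lambda_k\lambda_\ell\,K(V_k,V_\ell)=\sum_{i\in J}\sum_{j\in J}p_ip_j\,[e_i,e_j],
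\]
and the right-hand side is a translate of $2Z(p)$. By Lemma~\ref{lem:bipartite},
\[
\xc(P(p))=O\Big(c\log n\sum_{k=1}^{c}|V_k|\Big).
\]
For the first claim, let the sets $V_k$ be the classes of jobs of equal length. Then $c\le d$ and $\sum_k|V_k|=n$. For the second claim, let $V_k$ be the set of jobs whose $k$-th bit is one. Then $c=b$ and $\sum_k|V_k|\le nb$.
\end{proof}

\section{Approximate extended formulations of near-linear size}\label{sec:approx}

Let $P^{\uparrow}(p)=P(p)+\R^n_{\ge0}$. We call a polyhedron $Q$ a {\em $(1+\epsilon)$-approximation} of $P(p)$ if
\[
P(p)\subseteq Q\subseteq\frac{1}{1+\epsilon}\,P^{\uparrow}(p).
\]
Equivalently, $Q$ contains all schedules, and for all nonnegative weights the minimum over $Q$ is at least $1/(1+\epsilon)$ times the optimum. The next theorem shows that the lower bound of Theorem~\ref{thm:main} is a matter of precision.

\begin{theorem}\label{thm:approx}
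\begin{enumerate}
\item[(a)] For every instance and every $\epsilon\in(0,1]$ there is a $(1+\epsilon)$-approximation $Q$ with $\xc(Q)=O(n\log n\log^2(n/\epsilon))$.
\item[(b)] For every integer $m$ with $1\le m\le n/2$ there is an instance with $n$ jobs for which every $(1+n^{-8m})$-approximation $Q$ satisfies $\xc(Q)=\Omega(nm/\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\delta=\epsilon/4$. Round each $p_j$ down to a number $p'_j$ with $\lceil\log(1/\delta)\rceil+1$ significant bits, so that $p'\le p\le(1+\delta)p'$. Let $\Lambda$ be the smallest power of two that is at least $n/\delta$. For each integer $s$ let $J_s=\{j:\Lambda^s\le p'_j<\Lambda^{s+1}\}$. Call two jobs {\em far} if the indices of their classes differ by at least two.

In the sum defining $Z(p')$, replace the segment of each far pair by the endpoint that belongs to the longer job. Let $P'\subseteq P(p')$ be the resulting polytope in the coordinates $C_j$. In terms of (\ref{eq:LP1})--(\ref{eq:LP3}), we fix $x_{ij}=1$ whenever $i$ and $j$ are far and $i$ is the shorter job. We define
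\[
Q=\frac{1}{1+\delta}\,P'+\R^n_{\ge0}.
\]

Take any ordering $\pi$ and reset its far pairs in this way. In the instance $p'$ this increases $C_j$ by at most $n\cdot p'_j/\Lambda\le\delta p'_j\le\delta C_j$. So $P'$ contains a point that is coordinatewise at most $1+\delta$ times the completion time vector of $\pi$ in the instance $p$. Hence $P(p)\subseteq Q$. On the other hand, $P'\subseteq P(p')\subseteq(1+\delta)^{-1}P^{\uparrow}(p)$ and $(1+\delta)^2\le1+\epsilon$. Thus $Q$ is a $(1+\epsilon)$-approximation.

The remaining segments join jobs in the same class or in adjacent classes. Within one class, the numbers $p'_j$ use only $b=O(\log(n/\epsilon))$ bit positions. We expand them in binary as in the proof of Theorem~\ref{thm:upper}. Up to translation and scaling, the segments between $J_s$ and $J_{s'}$, for $s'\in\{s,s+1\}$, then form a sum of at most $b^2$ nonnegative multiples of polytopes $K(V,W)$ with $V\subseteq J_s$ and $W\subseteq J_{s'}$. Each class occurs in at most three such pairs of classes. Lemma~\ref{lem:bipartite} gives $\xc(Q)=O(nb^2\log n)$.

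(b) Let $\epsilon=n^{-8m}$. Take $N=n-m$ long jobs of length $1$ and $m$ short jobs with $\beta_k=n^{-7(k-1)}$. This instance is $(N,m,n^7)$-spread. For each $S\subseteq J$, the inequality $\sum_{j\in S}p_jC_j\ge\rho(S)/(1+\epsilon)$ is valid for $Q$. Its slack at the point $C^\pi\in Q$ exceeds $\slack(S,\pi)$ by an amount between $0$ and $\epsilon\rho(S)\le\epsilon n^2$.

If we use these slacks in (\ref{eq:A}), each entry grows by at most $\epsilon n^2/\beta_m\le n^{-6}$. By Lemma~\ref{lem:entries} the resulting matrix is $(2n,3n^{-6})$-graded, and $6n^{-5}(Nm)^2<1$. Lemmas~\ref{lem:rank} and~\ref{lem:yannakakis} complete the proof.
\end{proof}

\end{document}
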